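\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Disc}{\mathcal{D}\mathrm{isc}}
\newcommand{\Mfd}{\mathcal{M}\mathrm{fd}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\oO}{\mathrm{O}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\bP}{\mathrm{bP}}
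\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{nconvention}{Convention}

\begin{document}

\title{Configuration spaces, exotic spheres, and congruent forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krannich, Kupers, and Mezher showed that in dimensions $d\not\equiv1\pmod 4$, truncated $\Disc$-presheaves classify homotopy spheres modulo the boundaries of parallelisable manifolds. We give a short proof of their theorem from classical results. The two main new steps are a gluing argument that takes the trace of an isotopy along finitely many tubes, and a matrix identity that puts the Milnor sphere into every finite-index subgroup of a mapping class group. The second step rests on the fact that the $E_8$-form is hyperbolic modulo every integer.
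\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Why can configuration spaces detect some exotic spheres, but not Milnor's? The dividing line was found by Krannich, Kupers, and Mezher \cite{KKM}. This note gives a simpler proof of their result, in which the Milnor sphere goes undetected for an arithmetic reason: the reduction of an even unimodular form modulo an integer does not determine its signature.

We first fix notation. Let $\Mfd^+_d$ be the $\infty$-category of oriented smooth $d$-manifolds without boundary and orientation-preserving embeddings, and let $\Disc^+_{d,\le k}$ be the full subcategory of disjoint unions of at most $k$ copies of $\bfR^d$. The \emph{$k$-truncated $\Disc$-presheaf} of $M\in\Mfd_d^+$ is
\[E_M\coloneqq\Emb(-,M)\in\PSh(\Disc^+_{d,\le k}).\]
Its value on $j$ discs is equivalent to the space $F^{\fr}_j(M)$ of $j$ distinct ordered points in $M$, each with an oriented frame. Forgetting the frames gives the configuration space $F_j(M)$.

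\subsection*{The main result}
We prove the following, which is \cite[Theorem A]{KKM}.

\begin{bigthm}[Krannich--Kupers--Mezher]\label{thm:main}
Let $d\not\equiv1\pmod4$ and $1<k<\infty$. Two oriented homotopy $d$-spheres $\Sigma_0$ and $\Sigma_1$ have equivalent presheaves in $\PSh(\Disc^+_{d,\le k})$ exactly when $\Sigma_0\sharp\overline{\Sigma}_1$ is the boundary of a compact parallelisable manifold.
\end{bigthm}

\subsection*{On the assumptions}
As in \cite{KKM}, the conditions $d\not\equiv 1\pmod 4$ and $k<\infty$ are used only to construct equivalences. We do not address the questions raised there about the Kervaire sphere and about $k=\infty$.

\subsection*{Ingredients in the proof}
The plan is that of \cite{KKM}. To construct equivalences, one cuts along a hypersurface and reglues by a mapping class that dies in every finite quotient. To obstruct them, one applies duality to the diagonal. What changes is how the four steps of this plan are proved.
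\begin{enumerate}
\item \emph{Gluing.} In \cite[Section 3]{KKM}, invariance under regluing is deduced from a gluing functor for presheaves of manifolds with boundary, built using pushouts of $\infty$-categories and Beck--Chevalley arguments. We instead replace a collar of the hypersurface by at most $k$ tubes, and write down the required embeddings (Section~\ref{sec:gluing}).
\item \emph{Duality.} We use the same description of the diagonal as \cite[Section 4]{KKM}, which builds on Naef--Safronov \cite{NS}. For stably framed manifolds, the naturality of the slant product then replaces the constructions with parametrised spectra (Section~\ref{sec:bordism}).
\item \emph{Residual finiteness.} The original proof quotes a theorem of Mezher \cite{Mezher} on automorphism groups of truncated presheaves. We prove what is needed by one induction over a finite complex (Section~\ref{sec:completion}). The method is Mezher's, and goes back to Serre and Sullivan \cite{Sullivan}.
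\item \emph{The Milnor sphere.} In \cite[Section 5]{KKM}, which extends \cite{KRW}, this sphere is shown to die in finite quotients of mapping class groups by combining Deligne's theorem on central extensions of $\Sp_{2g}(\bfZ)$ \cite{Deligne} with Krannich's computation of the extension classes of these groups \cite{Krannich}. The framed variant of Gripaios--Randal-Williams \cite[Appendix]{GRW} also rests on Deligne's theorem. We need neither result, and no group cohomology. We compare two congruent forms of signatures $0$ and $8$ by multiplying three block matrices (Section~\ref{sec:milnor}).
\end{enumerate}
No result of \cite{KKM} or \cite{Mezher} is assumed. The substantial results we quote are those of Smale, Cerf, and Kervaire--Milnor on homotopy spheres, Kreck's description of homologically trivial mapping classes, the congruence subgroup theorem for $\SL_8(\bfZ)$, Atiyah duality, and standard facts about open covers and completions. Like the original proof, ours uses Perelman's theorem for $d=3$ and the work of Freedman and Quinn for $d=4$.

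\section{$\Disc$-presheaves of homotopy spheres}

After a lemma on covers, we state four ingredients (Theorems~\ref{thm:gluing}, \ref{thm:completion}, \ref{thm:milnor}, and~\ref{thm:bordism}) and deduce Theorem~\ref{thm:main} from them. The remaining sections contain their proofs.

\begin{nconvention}
We fix $k<\infty$ and assume $d\ge2$. Manifolds are smooth and oriented. Diffeomorphisms and codimension zero embeddings preserve orientations, and spaces of them carry the weak $C^\infty$-topology. Limits, colimits, and fibres of spaces are formed in the $\infty$-category $\cS$ of spaces. For $d\ge 6$, we denote the group of oriented homotopy $d$-spheres by $\Theta_d$, and the subgroup of boundaries of compact parallelisable manifolds by $\bP_{d+1}$.
\end{nconvention}

\subsection{Covers}
A \emph{$k$-cover} of $M$ is an order-preserving family of open sets $U_v\subset M$, indexed by a poset, such that for each $c\subset M$ with $|c|\le k$ the subposet $\{v\mid c\subset U_v\}$ has a least element. The following is standard in manifold calculus (cf.\ \cite{BdBW}).

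\begin{lem}\label{lem:covers}\
\begin{enumerate}
\item Given a $k$-cover of $M$ and a continuous map $Z\to M^j$ with $j\le k$, the space $Z$ is the colimit of the preimages of the sets $U_v^j$. In particular, $E_M\simeq\colim_vE_{U_v}$.
\item A closed manifold $M$ has a finite $k$-cover $\cV$, ordered by inclusion, whose members are disjoint unions of at most $k$ open discs, and which contains all components of its members. For every presheaf $X$ we then have
\begin{equation}\label{equ:limit}\textstyle\Map(E_M,X)\simeq\lim_{V\in\cV^{\op}}X(V).\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
A topological space is the colimit of a diagram of open subsets if for each point the subdiagram of sets containing it has contractible nerve \cite[Theorem A.3.1]{HA}. This gives the first claim of (i), and the case $Z=F_j^{\fr}(M)$ gives the second.

For (ii), pick a Riemannian metric. By compactness there are open sets $O_1,\dots,O_r$, each a disjoint union of at most $k$ small strongly convex balls, such that the $O_i^k$ cover $M^k$. For $\varnothing\ne I\subset\{1,\dots,r\}$, the components of $O_I=\bigcap_{i\in I}O_i$ are strongly convex, so they are open discs. Let $\cV$ consist of all unions of at most $k$ components of a single $O_I$. The least member containing $c$ is obtained by setting $I=\{i\mid c\subset O_i\}$ and taking the components of $O_I$ that meet $c$. Finally, \eqref{equ:limit} follows from (i) and the Yoneda lemma.
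\end{proof}

We call $\cV$ a \emph{disc cover}. By \eqref{equ:limit}, a map $E_M\to E_N$ is the same as a homotopy coherent family of embeddings $V\to N$ for $V\in\cV$.

\subsection{Constructing equivalences}
One half of Theorem~\ref{thm:main} reads as follows.

\begin{thm}\label{thm:if}
If $d\not\equiv1\pmod 4$ and $\Sigma_0\sharp\overline{\Sigma}_1$ bounds a compact parallelisable manifold, then $E_{\Sigma_0}\simeq E_{\Sigma_1}$ in $\PSh(\Disc^+_{d,\le k})$.
\end{thm}

Let $P$ be a closed connected $(d-1)$-manifold with an open embedding $P\times\bfR\subset M$, and let $\varphi$ be a diffeomorphism of $P$. Write $M_\varphi$ for the result of cutting $M$ along $P$ and regluing by $\varphi$. Explicitly,
\[M_\varphi\coloneqq\big(M\setminus(P\times[0,1])\big)\cup(P\times\bfR),\]
where a point $(p,t)$ of the first piece is identified with the point $(p,t)$ of the second if $t<0$, and with $(\varphi(p),t)$ if $t>1$. The first ingredient is the case of \cite[Theorem 2.2]{KKM} that we need.

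\begin{thm}\label{thm:gluing}
If $E_\varphi\colon E_P\to E_P$ is homotopic to the identity in $\PSh(\Disc^+_{d-1,\le k})$, then $E_M\simeq E_{M_\varphi}$ in $\PSh(\Disc^+_{d,\le k})$.
\end{thm}

Put $\Gamma(P)\coloneqq\pi_0\Diff^+(P)$. The \emph{finite residual} $\fr(G)$ of a group $G$ consists of the elements that lie in every normal subgroup of finite index. The second ingredient is a form of \cite[Theorem D]{Mezher}.

\begin{thm}\label{thm:completion}
If $P$ is closed and simply connected of dimension at least $3$, and $[\varphi]\in\fr(\Gamma(P))$, then $E_\varphi$ is homotopic to the identity.
\end{thm}

For $d\ge6$, the theorems of Smale and Cerf \cite{Cerf} identify $\Theta_d$ with $\pi_0\Diff_\partial(D^{d-1})$. Extending diffeomorphisms from a disc in $P$ by the identity thus gives a homomorphism $\ext\colon\Theta_d\to\Gamma(P)$. Regluing by such a diffeomorphism changes $M$ only inside a $d$-disc, and with the appropriate sign convention we have
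\begin{equation}\label{equ:sum}M_{\ext(\Sigma)}\cong M\sharp\Sigma.\end{equation}
The third ingredient is the part of \cite[Theorem 2.3]{KKM} that we need.

\begin{thm}\label{thm:milnor}
For odd $n\ge3$ and $P=\sharp^8(S^n\times S^n)$, we have $\ext(\bP_{2n+2})\subset\fr(\Gamma(P))$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:if}]
Suppose first that $d=2n+1$ with $n\ge3$ odd. The manifold $P=\sharp^8(S^n\times S^n)$ embeds in $\bfR^d$, and hence in any connected $d$-manifold $M$. The three theorems above and \eqref{equ:sum} give $E_M\simeq E_{M\sharp\Sigma}$ for all $\Sigma\in\bP_{d+1}$. Now take $M=\Sigma_1$ and $\Sigma=\Sigma_0\sharp\overline{\Sigma}_1$.

There are no exotic spheres for $d=2,3$, and $\bP_{d+1}=0$ for even $d\ge6$ \cite[Theorem 5.1]{KM}. In these cases $\Sigma_0\cong\Sigma_1$.

The remaining case $d=4$ is due to Knudsen--Kupers \cite[Theorem B]{KnK}; we include a version of their argument. There is an orientation-preserving homeomorphism $h\colon\Sigma_0\to\Sigma_1$ by Freedman's theorem. The map $\Top(4)/\oO(4)\to\Top/\oO$ is $5$-connected \cite[Theorem 8.7A]{FQ}, so its source is simply connected and has trivial $\pi_4$ \cite[Essay V, \S5]{KS}. For $V$ in a disc cover $\cV$ of $\Sigma_0$, let $\Phi(V)$ be the fibre at $h|_V$ of the map
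\[\Emb(V,\Sigma_1)\longrightarrow\Emb^{\Top}(V,\Sigma_1)\]
to the space of topological embeddings. If $V$ has $j$ components, evaluation at a point of each maps both spaces to $F_j(\Sigma_1)$. The fibres are $\SO(4)^j$ and, by the Kister--Mazur theorem, $\mathrm{STop}(4)^j$ (see \cite[Section 5.4.1]{HA}). Hence $\Phi(V)$ is the product of the values of $\Phi$ on the components of $V$. In other words, $\Phi$ is right Kan extended from the subposet $\cV_1$ of connected members. Moreover, on $\cV_1$ it sends inclusions to equivalences and has values $\Omega(\Top(4)/\oO(4))$. So $\lim\Phi$ is the space of sections of a fibration over $|\cV_1|$ whose fibre is connected and has trivial $\pi_3$. Each point of $\Sigma_0$ lies in a least member of $\cV_1$, so $|\cV_1|\simeq\Sigma_0\simeq S^4$ by \cite[Theorem A.3.1]{HA}, and a section exists.

By \eqref{equ:limit}, a section gives a map $f\colon E_{\Sigma_0}\to E_{\Sigma_1}$ which induces the same map as $h$ on $F_j(\Sigma_0)\simeq\colim_VF_j(V)$ for all $j\le k$. The value of $f$ on $j$ discs is thus an equivalence on homotopy $\SO(4)^j$-orbits, and therefore an equivalence.
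\end{proof}

\subsection{Obstructing equivalences}
The last ingredient takes the place of \cite[Theorems 2.5 and 2.6]{KKM}. Stable framings are understood to be compatible with orientations.

\begin{thm}\label{thm:bordism}
Let $M$ and $N$ be closed $d$-manifolds with $E_M\simeq E_N$ in $\PSh(\Disc^+_{d,\le2})$. For every stable framing of $N$ there is one of $M$ such that $M$ and $N$ are framed bordant.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Theorem~\ref{thm:if}. For the other, restrict an equivalence $E_{\Sigma_0}\simeq E_{\Sigma_1}$ to $\Disc^+_{d,\le2}$. Homotopy spheres admit stable framings \cite[Theorem 3.1]{KM}, so by Theorem~\ref{thm:bordism} there is a compact stably framed manifold with boundary $\Sigma_0\sqcup\overline{\Sigma}_1$. Discard its closed components and join the two boundary components by a $1$-handle. The result is connected and stably parallelisable with boundary $\Sigma_0\sharp\overline{\Sigma}_1$, so it is parallelisable \cite[Lemma 3.4]{KM}.
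\end{proof}

\section{Gluing along tubes}\label{sec:gluing}

If $\varphi$ is isotopic to the identity, then the trace of an isotopy gives a diffeomorphism $M\cong M_\varphi$. The hypothesis of Theorem~\ref{thm:gluing} provides such isotopies only on unions of at most $k$ discs in $P$. This is enough, because any $k$ points of $P\times[0,1]$ lie over such a union.

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Let $\cV$ be a disc cover of $P$. For $V\in\cV$, let $\cI(V)$ be the space of smooth isotopies of embeddings $h_t\colon V\to P$, for $t\in\bfR$, such that $h_t$ is the inclusion for $t\le0$ and is $\varphi|_V$ for $t\ge1$. By smooth approximation in $t$ (after shrinking $V$ into a compact part of itself), the natural map from $\cI(V)$ to the space of paths in $\Emb(V,P)$ between these two embeddings is an equivalence. Limits commute with path spaces, so \eqref{equ:limit} and the hypothesis show that $\lim_V\cI(V)$ is nonempty. Fix a point in it.

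Now remove from the collar everything but the tubes over $V$, to obtain the open set
\[W_V\coloneqq\big(M\setminus(P\times[0,1])\big)\cup(V\times\bfR)\subset M.\]
A finite set $c\subset M$ lies in $W_V$ if and only if the projection of $c\cap(P\times[0,1])$ to $P$ lies in $V$. So the $W_V$ form a $k$-cover of $M$. Each $h\in\cI(V)$ has a \emph{trace} $W_V\to M_\varphi$, given by the inclusion on the first piece and by $(p,t)\mapsto(h_t(p),t)$ on the second. The trace is an embedding, depends continuously on $h$, and commutes with restriction to smaller $V$. This already yields a map $E_M\to E_{M_\varphi}$.

To obtain an equivalence, we perform the same construction on the members of a second cover. Choose disjoint closed intervals $J_0,\dots,J_k\subset(0,1)$ of positive length. For nonempty $S\subset\{0,\dots,k\}$, let $M^S\subset M$ and $M^S_\varphi\subset M_\varphi$ be the complements of $\bigcup_{i\in S}P\times J_i$. Any $k$ points miss one of the $k+1$ slabs, so these are $k$-covers, with the sets $S$ ordered by reverse inclusion. Traces preserve the coordinate $t$, so they send $W_V\cap M^S$ into $M^S_\varphi$. Our point of $\lim_V\cI(V)$ therefore gives maps
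\[f^S\colon E_{M^S}\simeq\colim_VE_{W_V\cap M^S}\longrightarrow E_{M^S_\varphi},\]
naturally in $S$. By Lemma~\ref{lem:covers} it suffices to show that each $f^S$ is an equivalence.

Pick $i\in S$ and a smooth function $\lambda\colon\bfR\to\bfR$ which is $0$ to the left of $J_i$ and $1$ to its right. Replacing $h_t$ by $h_{(1-s)t+s\lambda(t)}$ for $s\in[0,1]$ is a homotopy of self-maps of $\cI(V)$, starting at the identity and natural in $V$. At $s=1$, the trace on $W_V\cap M^S$ no longer depends on $h$. It is the restriction of the diffeomorphism $M^S\to M^S_\varphi$ given by $(p,t)\mapsto(p,t)$ to the left of $J_i$, by $(p,t)\mapsto(\varphi(p),t)$ to its right, and by the inclusion outside the collar. So $f^S$ is homotopic to a map induced by a diffeomorphism.
\end{proof}

\section{Framed bordism classes from $\Disc$-presheaves}\label{sec:bordism}

For a closed stably framed $d$-manifold $M$, let $[M]\in\pi^s_d(M_+)$ be the framed bordism class of its identity map. Let $\delta_M\in\pi_s^d((M\times M)_+)$ be the pullback of the Thom class of the framing along the collapse map
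\[c_M\colon(M\times M)_+\longrightarrow\Th(TM)\]
of the diagonal. Poincar\'e duality in stable homotopy (\cite{Atiyah}, \cite[Part III, \S10]{Adams}) says that the slant product $x\mapsto\delta_M/x$ is an isomorphism $\pi_d^s(M_+)\to\pi^0_s(M_+)$ which, with the appropriate sign convention, sends $[M]$ to $1$. So $\delta_M$ determines $[M]$, and our task is to show that equivalences of presheaves preserve $\delta_M$.

\begin{proof}[Proof of Theorem~\ref{thm:bordism}]
Let $\Bl(M)$ be the spherical blow-up of $M\times M$ along the diagonal. Its boundary is the bundle $S(TM)$ of rays in $TM$. The square
\begin{equation}\label{equ:square}
\begin{tikzcd}[row sep=0.5cm]
S(TM)\rar\dar&\Bl(M)\dar\\
M\rar&M\times M
\end{tikzcd}
\end{equation}
induces an equivalence on vertical cofibres by the tubular neighbourhood theorem, and the resulting map from $(M\times M)_+$ to the left cofibre $\Th(TM)$ is $c_M$. The left column arises from the oriented frame bundle $\Fr(M)$ by taking homotopy $\GL_d^+(\bfR)$-orbits of the projection $\Fr(M)\times S^{d-1}\to\Fr(M)$.

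The $\GL_d^+(\bfR)$-space $\Fr(M)$ and the square \eqref{equ:square} are continuously functorial in embeddings. Each of the five spaces lies over $M$ or $M^2$, so by Lemma~\ref{lem:covers} it is the colimit of its values on a disc cover $\cV$ of $M$ for $k=2$. View an equivalence $f\colon E_M\to E_N$ as a coherent family of embeddings $V\to N$, apply these functors, and take colimits over $\cV$. We obtain an equivariant map $\Fr(M)\to\Fr(N)$ and a compatible map from the square for $M$ to the square for $N$.

The map of frame bundles is the value of $f$ at $\bfR^d$, so it is an equivalence. It thus amounts to a homotopy equivalence $g\colon M\to N$ and an oriented vector bundle isomorphism $TM\cong g^*TN$, and these induce the map of left columns. The map on lower right corners is $g\times g$, since the two projections $M\times M\to M$ are natural. Therefore $c_N\circ(g\times g)\simeq\Th(g)\circ c_M$.

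Give $M$ the stable framing pulled back along $TM\cong g^*TN$. Then $(g\times g)^*\delta_N=\delta_M$, so naturality of the slant product gives
\[g^*(\delta_N/g_*[M])=\delta_M/[M]=1=g^*(\delta_N/[N]).\]
Both $g^*$ and $\delta_N/(-)$ are injective, so $g_*[M]=[N]$. In particular, $M$ and $N$ are framed bordant.
\end{proof}

\section{Finite residuals}

Two statements remain: that the finite residual acts trivially on $E_P$, and that it contains the Milnor sphere. Their proofs are independent.

\subsection{Proof of Theorem~\ref{thm:completion}}\label{sec:completion}
Call a space \emph{good} if it is connected and simple, and its homotopy groups are finitely generated. Let $L_sZ\coloneqq\prod_{p\le s}(\bfZ/p)_sZ$ be the product, over the primes $p\le s$, of the $s$th stages of the Bousfield--Kan towers of $Z$. The $L_s$ form a tower of functors under the identity. If $Z$ is good, then each $L_sZ$ is connected with finite homotopy groups, and $Z\to\widehat Z\coloneqq\lim_sL_sZ$ induces profinite completion on homotopy groups \cite[I.4, I.6, VI.5]{BK}. By continuity, $\widehat Z$ is again simple.

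We will also use that profinite completion is exact on polycyclic groups. This follows from Mal'cev's theorem that all their subgroups are closed in the profinite topology (see \cite{Segal}).

\begin{lem}\label{lem:hasse}
Let $\cV$ be a finite poset and $Y\colon\cV^{\op}\to\cS$ a diagram of good spaces. Then the sets $\pi_0(\lim L_sY)$ are finite, and $\pi_0(\lim Y)\to\lim_s\pi_0(\lim L_sY)$ is injective.
\end{lem}

\begin{proof}
For a subcomplex $K$ of the nerve of $\cV^{\op}$, write $B_K=\lim_KY$ and $\widehat B_K=\lim_K\widehat Y$. If $K'$ is obtained from $K$ by adding a $j$-simplex, then $B_{K'}\to B_K$ is pulled back from the restriction map $Z^{\Delta^j}\to Z^{\partial\Delta^j}$, where $Z$ is the value of $Y$ at the last vertex. Its nonempty fibres are thus $\Omega^jZ$. The same holds for $\widehat Y$ and $L_sY$.

By induction, $\lim_KL_sY$ has finitely many components and finite homotopy groups. So the $\lim^1$-terms vanish and $\pi_i\widehat B_K=\lim_s\pi_i(\lim_KL_sY)$ for all $i\ge0$. In particular, the homotopy groups of $\widehat B_K$ are profinite, and the maps between such groups that occur below are continuous. It now suffices to prove the following by induction on $K$.
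\begin{enumerate}[label=(\alph*)]
\item At each base point of $B_K$, its homotopy groups are polycyclic, and $B_K\to\widehat B_K$ induces profinite completion on them.
\item The map $\pi_0B_K\to\pi_0\widehat B_K$ is injective.
\end{enumerate}
Both hold for $K=\varnothing$, and adding a vertex multiplies $B_K$ by a good space. So let $j\ge1$. A point of $B_{K'}$ lying over $b\in B_K$ gives an exact sequence
\[\cdots\longrightarrow\pi_2B_K\longrightarrow\pi_{j+1}Z\longrightarrow\pi_1B_{K'}\longrightarrow\pi_1B_K\overset{\partial}{\longrightarrow}\pi_jZ.\]
As $Z$ is simple, $\pi_1B_K$ acts on $\pi_0(\Omega^jZ)=\pi_jZ$ by translations. So $\partial$ is a homomorphism, and $\coker(\partial)$ is the set of components of $B_{K'}$ above the component of $b$. The sequence maps to the analogous one for $\widehat B_{K'}$. Exactness of completion and the five lemma give (a) for $K'$. They also show that the map of cokernels is the profinite completion of a finitely generated abelian group. This is injective, so (b) for $K$ implies (b) for $K'$.
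\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
The values of $E_P$ are good. Indeed, $F_j(P)$ is simply connected with finitely generated homotopy groups, and $F_j^{\fr}(P)$ is a principal bundle over it for a connected Lie group. Every element of $\pi_1F^{\fr}_j(P)$ therefore comes from a loop in this group, and so acts trivially on all homotopy groups.

Apply Lemma~\ref{lem:hasse} to the restriction of $E_P$ to a disc cover of $P$. By \eqref{equ:limit}, the sets $\pi_0\Map(E_P,L_sE_P)$ are finite, and together they distinguish the elements of $\pi_0\Map(E_P,E_P)$. The group $\Gamma(P)$ acts on each of these finite sets by precomposition, and its finite residual must act trivially. So $E_\varphi$ and the identity have the same image in each of them, and are homotopic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:milnor}}\label{sec:milnor}
Let $d=2n+1$ with $n\ge3$ odd. The connected sum of eight copies of the splitting $S^d=(S^n\times D^{n+1})\cup(D^{n+1}\times S^n)$ is a splitting
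\[S^d=H_+\cup_PH_-\]
into two handlebodies. The group $\oH_n(P)$ has the standard symplectic basis $a_1,\dots,a_8,b_1,\dots,b_8$, in which the $a_i$ die in $H_-$ and the $b_i$ die in $H_+$. Each element of $\Gamma\coloneqq\Gamma(P)$ thus has a matrix in $\Sp_{16}(\bfZ)$. For a symmetric integral $(8\times8)$-matrix $Q$, put
\[u_+(Q)\coloneqq\begin{pmatrix}1&0\\Q&1\end{pmatrix}\qquad\text{and}\qquad u_-(Q)\coloneqq\begin{pmatrix}1&Q\\0&1\end{pmatrix}.\]
Let $G_+$ and $G_-$ be the groups of block lower and block upper triangular matrices in $\Sp_{16}(\bfZ)$. Each $G_\pm$ is the semidirect product of $\{u_\pm(Q)\}$ with the block diagonal subgroup $\GL_8(\bfZ)$.

Let $\ell$ be the stable framing of $S^d$ that extends over $D^{d+1}$. Let $A_\pm\le\Gamma$ consist of the restrictions of those diffeomorphisms of $H_\pm$ that preserve $\ell|_{H_\pm}$ up to homotopy. The matrices of elements of $A_\pm$ lie in $G_\pm$.

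The inclusion $\iota\colon\bigsqcup^8S^n\times D^{n+1}\to H_+$ is a framed link in $S^d$ with zero linking matrix. The $b_i$-coordinate of a class in $\oH_n(P)$ is its linking number with the $i$th core of $\iota$, or with any cycle homologous to this core in the interior of $H_+$. Consequently:
\begin{itemize}
\item[$(*)$] A diffeomorphism $\alpha$ of $H_+$ that acts trivially on $\oH_n(H_+)$ has matrix $u_+(Q)$, where $Q$ is the linking matrix of the framed link $\alpha\iota$.
\end{itemize}

We need three facts from classical differential topology. The first is in the spirit of Wall \cite{Wall}, and the second in that of Milnor \cite{Milnor}. The third is a known consequence of Kreck's work (cf.\ \cite[Appendix]{GRW}). A symmetric matrix is \emph{even} if its diagonal entries are even.

\begin{lem}\label{lem:realise}
For every even $Q$, some element of $A_+$ has matrix $u_+(Q)$. The image of $A_\pm$ in $G_\pm$ has finite index.
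\end{lem}

\begin{proof}
Call an embedding $e\colon\bigsqcup^8S^n\times D^{n+1}\to\mathrm{int}(H_+)$ \emph{admissible} if its cores form a basis of $\oH_n(H_+)$ and $e^*\ell\simeq\iota^*\ell$. Joining its components along arcs extends such an $e$ to an embedding $H_+\to\mathrm{int}(H_+)$ that is a homotopy equivalence. The region between the two boundaries is a simply connected $h$-cobordism, hence a product. So $e$ is isotopic to $\alpha\iota$ for a diffeomorphism $\alpha$ of $H_+$. This diffeomorphism preserves $\ell$, since a stable framing of $H_+\simeq\bigvee^8S^n$ is determined up to homotopy by its restrictions to the cores.

Every basis of $\oH_n(H_+)$ comes from an admissible embedding. Indeed, it is represented by disjoint embedded spheres since $2n<d$, and these have suitable normal framings since $\pi_i\SO(n+1)\to\pi_i\SO$ is bijective for $i=n-1$ and surjective for $i=n$. Thus $A_+\to\GL_8(\bfZ)$ is onto.

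Starting from $\iota$, pushed into the interior, we can make two moves that preserve admissibility and the homology classes of the cores. The first pushes a finger of the $i$th component through the $j$th, for $i\ne j$. This changes the entries $(i,j)$ and $(j,i)$ of the linking matrix by $\pm1$. The second twists the $i$th framing by plus or minus the clutching function of $TS^{n+1}$, which is stably trivial and has Euler number $2$. This changes the entry $(i,i)$ by $\pm2$. In both moves we may choose the sign, and no other entries change. So every even $Q$ occurs, and $(*)$ gives the first claim. Even matrices have finite index among symmetric ones, so the second claim follows for $A_+$. The same argument applies to $A_-$.
\end{proof}

For $\psi\in\Gamma$, let $D(\psi)\coloneqq H_-\cup_\psi\overline{H}_-$ be the twisted double. Up to diffeomorphism, it depends only on the double coset $A_-\psi A_-$.

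\begin{lem}\label{lem:double}
If $\alpha\in A_+$ has matrix $u_+(Q)$ with $Q$ unimodular, then $D(\alpha)$ is a homotopy sphere that bounds a compact parallelisable manifold with intersection form $\pm Q$.
\end{lem}

\begin{proof}
Extend $\alpha$ over $H_+$, preserving $\ell$, and use it to glue two copies of $D^{d+1}$ along $H_+\subset S^d$. The result $W$ has boundary $D(\alpha)$. It is stably parallelisable because $\alpha$ preserves $\ell$, and hence parallelisable. It has the homotopy type of the suspension of $H_+$, and its $(n+1)$-dimensional classes are obtained by capping off $n$-cycles of $H_+$ in both discs. The classes of disjoint cycles $x$ and $y$ have intersection number $\pm(\lk(\alpha x,\alpha y)-\lk(x,y))$, with one term from each disc. So the intersection form is $\pm Q$ by $(*)$. As $Q$ is unimodular, $\partial W$ is a homology sphere. It is simply connected by van Kampen's theorem.
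\end{proof}

\begin{lem}\label{lem:torelli}
If $\zeta\in\Gamma$ acts trivially on $\oH_n(P)$ and preserves $\ell|_P$ up to homotopy, then $\zeta\in\ext(\Theta_d)$.
\end{lem}

\begin{proof}
Represent $x\in\oH_n(P)$ by an embedded sphere and isotope $\zeta$ to fix this sphere pointwise. The derivative of $\zeta$ on the once-stabilised normal bundle gives an element $\chi(x)$ in the image of $\pi_n\SO(n)\to\pi_n\SO(n+1)$. Kreck's theorem \cite[Theorem 2]{Kreck} says that $\zeta\in\ext(\Theta_d)$ if $\chi(x)=0$ for all $x$.

Since $\zeta$ preserves $\ell$, the element $\chi(x)$ is stably trivial. So it is a multiple of the class of $TS^{n+1}$, which has Euler number $2$. But $\chi(x)$ has Euler number $0$, since it comes from $\SO(n)$. Hence $\chi(x)=0$.
\end{proof}

The arithmetic input is an explicit version of the classical fact that the $E_8$-form is hyperbolic over the $p$-adic integers for all $p$.

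\begin{lem}\label{lem:forms}
For every $m\ge1$ there are even unimodular $(8\times8)$-matrices $Q_0$ and $Q_1$, of signatures $0$ and $8$, with $Q_0\equiv Q_1\pmod m$.
\end{lem}

\begin{proof}
Write $4m^2-1$ as a sum of four squares, and let $C_1$ be the matrix of left multiplication by the corresponding integral quaternion. Then $C_1^{\top}C_1=C_1C_1^{\top}=4m^2-1$ and $\det C_1=(4m^2-1)^2\equiv1\pmod m$. As $\SL_4(\bfZ)\to\SL_4(\bfZ/m)$ is onto, there is a $C_0\in\SL_4(\bfZ)$ congruent to $C_1$ modulo $m$. Set
\[Q_0\coloneqq\begin{pmatrix}0&C_0\\C_0^{\top}&0\end{pmatrix}\qquad\text{and}\qquad Q_1\coloneqq\begin{pmatrix}2m&C_1\\C_1^{\top}&2m\end{pmatrix}.\]
The matrix $Q_0$ is hyperbolic. From $(Q_1-2m)^2=4m^2-1$ we see that $Q_1$ has the integral inverse $4m-Q_1$, and that its eigenvalues $2m\pm\sqrt{4m^2-1}$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:milnor}]
Let $\Delta\trianglelefteq\Gamma$ have finite index. By Lemma~\ref{lem:realise}, the image of $\Delta\cap A_\pm$ has finite index in $G_\pm$, so it meets both factors of this semidirect product in subgroups of finite index. Every finite-index subgroup of $\SL_8(\bfZ)$ contains a principal congruence subgroup \cite{BLS,Mennicke}. So there is an $m\ge3$ such that every matrix in $G_\pm$ congruent to $1$ modulo $m$ lifts to $\Delta\cap A_\pm$.

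Take $Q_0$ and $Q_1$ as in Lemma~\ref{lem:forms}. Choose $\alpha_0\in A_+$ with matrix $u_+(Q_0)$. Multiplying it by a lift of $u_+(Q_1-Q_0)$ to $\Delta\cap A_+$ gives an element $\alpha_1\in A_+$ with matrix $u_+(Q_1)$ that agrees with $\alpha_0$ in $\Gamma/\Delta$. With $R\coloneqq Q_0^{-1}-Q_1^{-1}$ we have
\begin{equation}\label{equ:identity}
u_+(Q_1)\,u_-(R)\,u_+(Q_0)^{-1}=\begin{pmatrix}Q_1^{-1}Q_0&R\\0&Q_1Q_0^{-1}\end{pmatrix}.
\end{equation}
Both $u_-(R)$ and the right-hand side lie in $G_-$ and are congruent to $1$ modulo $m$. Lift them to elements $\beta$ and $\gamma$ of $\Delta\cap A_-$, respectively, and put
\[\zeta\coloneqq\gamma^{-1}\alpha_1\beta\alpha_0^{-1}.\]
This element lies in $\Delta$, preserves $\ell|_P$, and acts trivially on homology by \eqref{equ:identity}. By Lemma~\ref{lem:torelli}, $\zeta=\ext(\Sigma)$ for some $\Sigma\in\Theta_d$. Using \eqref{equ:sum} and Lemma~\ref{lem:double}, we obtain in $\Theta_d$ the equation
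\[D(\alpha_1)=D(\gamma^{-1}\alpha_1\beta)=D(\zeta\alpha_0)=D(\alpha_0)\pm\Sigma.\]
A homotopy $d$-sphere bounding a parallelisable manifold of signature $0$ is standard, and one bounding a parallelisable manifold of signature $\pm8$ generates $\bP_{d+1}$ \cite[Section 7]{KM}. By Lemma~\ref{lem:double}, this applies to $D(\alpha_0)$ and $D(\alpha_1)$, respectively. So $\Sigma$ generates $\bP_{d+1}$, and therefore $\ext(\bP_{d+1})\subset\Delta$.
\end{proof}

\end{document}
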